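\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Xs}{X^\star}
\newcommand{\Us}{U^\star}
\newcommand{\Vs}{V^\star}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert_2}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm{F}}}
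\newcommand{\wn}[2]{\lVert #1\rVert_{[#2]}}

\title{Alternating minimization from a random start, at every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that alternating minimization over the two factors of a low-rank matrix converges rapidly from a random starting point, at every rank. The loss function needs to satisfy a deterministic restricted isometry condition, with a constant that does not depend on the dimension $d$. The algorithm uses no spectral initialization, regularization, sample splitting or injected noise. After $O(\log d)$ updates, the iterates contract linearly until they reach the statistical error, and we show that this logarithmic delay is unavoidable. To our knowledge, such a guarantee for matrix sensing was previously available only for rank one and Gaussian measurements. The proof rests on a general theorem about subspace iteration with a perturbation that is a Lipschitz function of the current subspace. This perturbation may exceed the initial signal by a factor of order $\sqrt d$. We also treat inexact updates, and apply the results to matrix sensing and to regression with nuisance variables.
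\end{abstract}

\section{Introduction}\label{sec:intro}

Low-rank matrices are often estimated through their factors. Given a loss function $\loss$ on $d_1\times d_2$ matrices, one considers the problem
\[
\min\left\{\loss(UV^\top): U\in\R^{d_1\times k},\ V\in\R^{d_2\times k}\right\}.
\]
A standard way to solve it is to draw $V_0$ at random, and then repeat two steps:
\begin{equation}\label{eqn:altmin}
\begin{cases}
U_i\in\argmin_U \loss(UV_{i-1}^\top),\\
V_i\in\argmin_V \loss(U_iV^\top).
\end{cases}
\end{equation}
For a quadratic loss, this is alternating least squares \cite{haldar}. It has no tuning parameter other than $k$.

Most guarantees for alternating minimization assume a starting point that is already close to the target. This is true of the general theory of Ha and Barber \cite{ha} for nonconvex constraint sets. Their paper ends with two questions: how the method behaves without a careful initialization, and whether the theory extends to problems such as matrix factorization, where the variables are not identifiable. The algorithm~\eqref{eqn:altmin} poses both questions at once. Lee and St\"oger \cite{lee} analyzed it for a rank-one target and Gaussian measurements, and left higher ranks open.

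We give a guarantee for every rank. Let the target $\Xs$ have rank $r$ and condition number $\kappa$, and write $d=\max\{d_1,d_2\}$. In the noiseless case, we show that~\eqref{eqn:altmin} reaches relative error $\varepsilon$ within
\[
O\big(\log d+\log(1/\varepsilon)\big)
\]
updates, under the following conditions:
\begin{itemize}
\item Loss function: $\loss$ satisfies restricted strong convexity and restricted smoothness with constants $1\pm\delta$. The loss is deterministic and need not be quadratic.
\item Size of $\delta$: up to logarithms in $r$ and $\kappa$, we need $\delta\lesssim \kappa^{-1}r^{-3/2}$ if $k=r$, and $\delta\lesssim\kappa^{-1}r^{-3/4}$ if $k\geq 2r$. In the second case, $\delta\le r^{-1/2-o(1)}$ suffices when $\kappa$ is bounded. This nearly matches the usual condition for spectral initialization.
\item Initialization: $V_0$ has independent Gaussian entries, and carries no information about the problem.
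\end{itemize}
For Gaussian matrix sensing with fixed $r$ and $\kappa$, this means that $O(d)$ measurements give success probability $0.99$. Our dependence on $r$ and $\kappa$ is larger than the information-theoretic minimum; see Section~\ref{sec:dependence}.

\subsection{Related work}

\paragraph{Alternating minimization}
Jain, Netrapalli and Sanghavi \cite{jain} proved linear convergence for matrix sensing from a spectral initialization, assuming $\delta\lesssim\kappa^{-2}r^{-1}$. We use their observation that the algorithm is a perturbed power method, and our final, local phase is a version of their argument. Hardt and Price \cite{hardt} analyzed the perturbed power method from a random start. They require the perturbation in the signal directions to be of order $d^{-1/2}$, which is typically arranged by drawing fresh samples for each update.

The closest result to ours is that of Lee and St\"oger \cite{lee}. For $r=k=1$, they prove convergence from a random start, without fresh samples, from order $d\log^4 d$ Gaussian measurements. Chandrasekher, Lou and Pananjady \cite{chandra} give sharp rank-one predictions using fresh samples. The proof in \cite{lee} compares the iterates with an auxiliary sequence, following the random-sign sequences of Chen, Chi, Fan and Ma \cite{chen}. We also use auxiliary sequences and sign changes. Theirs are built from the randomness of the measurements, while ours act only on the initialization. This is why our loss can be deterministic.

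\paragraph{Landscapes and gradient methods}
Under restricted isometry, the factorized loss has no spurious local minima \cite{bhoj,zhang}, and under suitable conditions alternating methods avoid strict saddle points \cite{li}. Such results do not bound the running time, since escaping from saddle points can be exponentially slow \cite{du}. St\"oger and Soltanolkotabi \cite{small} proved fast convergence of gradient descent from a \emph{small} random initialization, for positive semidefinite targets and $\delta\lesssim\kappa^{-4}r^{-1/2}$. A small initialization makes the early dynamics nearly linear. That mechanism is unavailable here, because the products $UV^\top$ in~\eqref{eqn:altmin} do not depend on the scale of $V_0$.

\section{Subspace iteration under state-dependent perturbations}\label{sec:subspace}

In this section we state the result on subspace iteration that drives our analysis. We write $P_\V$ for the orthogonal projection onto a subspace $\V$, $\col(Z)$ for the column space of $Z$, and $\sigma_r(Z)$ for its $r$th largest singular value.

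\subsection{Regular perturbations}

Fix integers $1\le r\le k$ and dimensions $m_0,m_1,\ldots\geq k$. Let $\Sigma\in\R^{r\times r}$ be diagonal with entries in $[1,\kappa]$. Let $D_t\in\R^{m_{t+1}\times m_t}$ have $\Sigma$ as its upper left block and zeros elsewhere.

\begin{definition}\label{def:regular}{\bf (Regular perturbation.)}
A map $E_t$ from the $k$-dimensional subspaces of $\R^{m_t}$ to $\R^{m_{t+1}\times m_t}$ is \emph{$\theta$-regular} if, for all $\V,\V'$,
\[
\op{E_t(\V)}\le\theta\quad\text{and}\quad \op{E_t(\V)-E_t(\V')}\le\theta\op{P_\V-P_{\V'}}.
\]
\end{definition}

Fix $\theta$-regular maps $E_0,E_1,\ldots$, and let $Z_0\in\R^{m_0\times k}$ have independent $\mathcal N(0,1)$ entries. As long as $Z_t$ has rank $k$, define
\begin{equation}\label{eqn:iteration}
Z_{t+1}=\big(D_t+E_t(\col(Z_t))+\Xi_t\big)Z_t,\qquad \op{\Xi_t}\le\theta/\sqrt{m_0}.
\end{equation}
The errors $\Xi_t$ are arbitrary and may depend on $Z_0$. They will account for inexact updates.

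\begin{definition}{\bf (Alignment.)}
A subspace $\V$ is \emph{aligned} with a matrix $\Vs$ having $r$ orthonormal columns if $\sigma_r(\Vs{}^\top P_\V)\geq 1/41$.
\end{definition}

In particular, $\V$ is aligned if it has an $r$-dimensional subspace on which $\nrm{z}\le 41\nrm{\Vs{}^\top z}$. For the iteration~\eqref{eqn:iteration}, alignment always refers to the first $r$ standard basis vectors.

\begin{theorem}\label{thm:subspace}
There is a universal constant $c_0>0$ with the following property. Let $\ell\geq k$ and $\gamma\in(0,1]$, and put $\Lambda=\log(4\kappa/\gamma)$. Suppose that, for some integer $q\geq1$,
\begin{equation}\label{eqn:theta_abstract}
0<\theta\le c_0\cdot\min\left\{\frac{\gamma}{(4\kappa)^{q-1}\sqrt\Lambda},\ \left(\frac{\gamma}{\sqrt{r\Lambda}}\right)^{\frac1{q+1}}\right\}.
\end{equation}
Let $G$ be an $r\times k$ standard Gaussian matrix. Then, with probability at least $1-\PP\{\sigma_r(G)<\gamma\sqrt\ell\}-4e^{-\ell}$, there is a time
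\[
T\le 2+\frac{\log m_0}{\log(1/\theta)}
\]
such that $Z_0,\ldots,Z_{T-1}$ have rank $k$ and $\col(Z_T)$ is aligned.
\end{theorem}
This theorem is proved in Section~\ref{sec:proof_subspace}. Note that the dimensions do not appear in~\eqref{eqn:theta_abstract}. For fixed $k$, the initial overlap with the signal is of order $m_0^{-1/2}$, so an arbitrary perturbation of that size could erase it. The theorem shows that a Lipschitz perturbation of constant size is unlikely to do so.

\subsection{The reflection argument}

Split $Z_t$ into its first $r$ rows $S_t$, the signal, and its remaining rows $W_t$. There are two difficulties when $r>1$. First, signal directions grow at different rates, so the weakest must survive while the stronger ones change the subspace completely. Second, if some combination of the columns of $Z_t$ suddenly shrinks, then $\col(Z_t)$ becomes very sensitive to small changes.

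One symmetry resolves both. Freeze the sequence $S_0,\ldots,S_t$, and view the rest of the iteration as a function of $W_0$. Suppose that a combination $v\in\R^k$ of the columns carries no signal. Reflecting $W_0$ along $v$ then leaves every subspace, and hence every perturbation, unchanged. So the noise entering the signal rows of column $v$ is an odd function of $W_0$. The difference in length between two columns exchanged by the reflection is odd as well. Gaussian isoperimetry makes both quantities small, provided that the iteration is stable. In turn, the comparison of lengths gives stability at the next step. A union bound covers all frozen sequences, at a cost that does not involve the dimension.

\section{Convergence analysis of alternating minimization}\label{sec:altmin}

Let $\Xs=\Us\Sigma^\star\Vs{}^\top$ be the singular value decomposition of the rank-$r$ target. Write $\sigma_r=\sigma_r(\Xs)$ and $\kappa=\op{\Xs}/\sigma_r$, and fix $k$ with $r\le k\le\min\{d_1,d_2\}$. We count each update in~\eqref{eqn:altmin} as one step, and set
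\[
X_{2i-1}=U_iV_{i-1}^\top,\qquad X_{2i}=U_iV_i^\top .
\]
If a minimizer in~\eqref{eqn:altmin} is not unique, any choice is allowed.

\subsection{Assumptions}

\paragraph{Loss function}
We assume that $\loss$ is continuously differentiable, and that its gradient is close to an isometry on low-rank matrices.

\begin{assumption}\label{assump:RIP}{\bf (Restricted isometry.)}
For all $X,X'$ of rank at most $k$, and all $Z$ of rank at most $2k$,
\[
\big|\inner{\nabla\loss(X)-\nabla\loss(X')-(X-X')}{Z}\big|\le\delta\fro{X-X'}\fro{Z}.
\]
\end{assumption}
By polarization, this holds for a twice continuously differentiable loss if
\[
(1-\delta)\fro{Z}^2\le\nabla^2\loss(X)[Z,Z]\le(1+\delta)\fro Z^2\quad\text{whenever $\rank(X)\le 2k$ and $\rank(Z)\le4k$.}
\]
Multiplying $\loss$ by a positive constant does not change the algorithm. Hence restricted strong convexity and smoothness constants $\alpha\le\beta$ correspond to $\delta=(\beta-\alpha)/(\beta+\alpha)$.

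The target need not be a stationary point. We measure the statistical error by $\epsilon=\op{\nabla\loss(\Xs)}$, and collect both sources of error in one parameter.

\begin{assumption}\label{assump:signal}{\bf (Signal strength.)}
The number $\theta>0$ satisfies
\[
5\big(\delta\fro{\Xs}+(1+\delta\sqrt k)\,\epsilon\big)\le\theta\sigma_r .
\]
\end{assumption}
In the noiseless case we may take $\theta=5\delta\kappa\sqrt r$. Note that we always have $\delta\le\theta/5$.

\paragraph{Initialization}
The starting point is the only source of randomness.

\begin{assumption}\label{assump:init}{\bf (Random initialization.)}
The entries of $V_0$ are independent $\mathcal N(0,1)$ variables, drawn independently of $\loss$.
\end{assumption}

\subsection{Convergence guarantee}

We first show that each update is a regular perturbation of a power step.

\begin{lemma}\label{lem:power}
Suppose that Assumptions~\ref{assump:RIP} and~\ref{assump:signal} hold with $\theta\le1$. For each subspace $\V\subset\R^{d_2}$ of dimension at most $k$, the loss has a unique minimizer $X(\V)$ over $\{X:X=XP_\V\}$. Define $E(\V)=X(\V)-\nabla\loss(X(\V))-\Xs$. Then
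\begin{align}
X(\V)&=(\Xs+E(\V))P_\V,\label{eqn:power}\\
\fro{X(\V)-\Xs}&\le2\fro{\Xs(I-P_\V)}+2\sqrt k\,\epsilon,\label{eqn:error}\\
\fro{E(\V)Q}&\le\delta\fro{X(\V)-\Xs}+\sqrt{\rank(Q)}\,\epsilon\label{eqn:EQ}
\end{align}
for every orthogonal projection $Q$ of rank at most $2k$. Moreover, $\op{E(\V)}\le\theta\sigma_r$, and $E/\sigma_r$ is $\theta$-regular.
\end{lemma}
The proof is in Appendix~\ref{app:power}. To state our main result, define
\[
\Gamma=\min\left\{r^{1/4},\ \exp\sqrt{\tfrac12\log(r)\log(4\kappa)}\right\},\qquad T_0=3+\frac{\log d}{\log(1/\theta)}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $c_1>0$ with the following property. Suppose that Assumptions~\ref{assump:RIP}, \ref{assump:signal} and~\ref{assump:init} hold, together with one of these conditions:
\begin{itemize}
\item[(a)] $r\le k\le 2r$, $\ \eta\in(0,1)$, and $\displaystyle\theta\le\frac{c_1\eta}{r\log(4\kappa r/\eta)}$;
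\item[(b)] $k\geq2r$, $\ \eta=5e^{-k/72}$, and $\displaystyle\theta\le\frac{c_1}{\Gamma\sqrt{\log(4\kappa)}}$.
\end{itemize}
Then, with probability at least $1-\eta$, the iterates of~\eqref{eqn:altmin} satisfy
\begin{equation}\label{eqn:main}
\fro{X_t-\Xs}\le 2\,(82\delta)^{t-T_0}\fro{\Xs}+330\sqrt k\,\epsilon\qquad\text{for all $t\geq T_0$.}
\end{equation}
\end{theorem}
This theorem is proved in Section~\ref{sec:proof_main}. The constant $c_1$ is chosen so that $82\delta\le1/2$. When $\epsilon=0$, the iterates therefore converge linearly to $\Xs$.

\subsubsection{Dependence on the parameters}\label{sec:dependence}

The delay $T_0$ cannot be shortened by more than a constant factor, even at rank one.

\begin{proposition}\label{prop:lower}
Let $d_1=d_2=d\geq4$, $r=k=1$ and $\delta\in(0,1)$. There is a least squares loss satisfying Assumption~\ref{assump:RIP}, with $\epsilon=0$ and $\fro{\Xs}=1$, such that with probability at least $1/2$,
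\[
\fro{X_t-\Xs}\geq\frac1{\sqrt2}\qquad\text{for all }1\le t\le1+\frac{\log(d/4)}{2\log(8/\delta)}.
\]
\end{proposition}
The proof is in Appendix~\ref{app:lower}.

Next, consider the size of $\delta$. A standard requirement for spectral initialization is $\delta\lesssim1/(\kappa\sqrt r)$ (e.g.\ \cite{tong}), which is to say that $\theta$ is a small constant. With $k=2r$, a random start costs only the extra factor $\Gamma\sqrt{\log(4\kappa)}$, which is $r^{o(1)}$ for bounded $\kappa$. With $k=r$, the cost is larger and depends on $\eta$. This is because the initial overlap is then a square Gaussian matrix, whose smallest singular value is about $\eta/r$ times its norm at the $\eta$-quantile. We do not claim that either condition is necessary.

\section{Inexact alternating minimization}\label{sec:inexact}

The subproblems in~\eqref{eqn:altmin} are often solved iteratively. At step $t$, let $X_t$ be the product of the fixed factor and the newly computed factor. Let $X_t^{\mathrm{exact}}$ be the product that exact minimization, with the same fixed factor, would have given.

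\begin{theorem}\label{thm:inexact}
Under the assumptions of Theorem~\ref{thm:main}, suppose that
\[
\fro{X_t-X_t^{\mathrm{exact}}}\le\xi\le\theta\sigma_r/\sqrt d\qquad\text{for all $t\geq1$.}
\]
Then the conclusion of Theorem~\ref{thm:main} holds with $165\,\xi$ added to the right-hand side of~\eqref{eqn:main}.
\end{theorem}

This covers alternating descent. After orthonormalizing the fixed factor, a gradient step of unit length in the other factor is the map $X\mapsto X-\nabla\loss(X)P_\V$ on $\{X:X=XP_\V\}$. By Assumption~\ref{assump:RIP}, it is a contraction with factor $\delta$. Starting from zero, $\log(\fro{X(\V)}/\xi)/\log(1/\delta)$ inner steps therefore suffice.

\section{Examples}\label{sec:examples}

\subsection{Matrix sensing}

Suppose that we observe $z=\A(\Xs)+w\in\R^n$, where $\A$ is linear, and take $\loss(X)=\frac12\nrm{z-\A(X)}^2$. Then $\epsilon=\op{\A^*(w)}$. Assumption~\ref{assump:RIP} holds whenever
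\begin{equation}\label{eqn:RIP}
(1-\delta)\fro Z^2\le\nrm{\A(Z)}^2\le(1+\delta)\fro Z^2\quad\text{for all $Z$ of rank at most $4k$.}
\end{equation}
So Theorem~\ref{thm:main} applies to every design with a small enough restricted isometry constant, including structured designs such as random Pauli measurements \cite{liu}. For Gaussian designs it takes the following form, where $C$ and $c$ denote universal constants.

\begin{corollary}\label{cor:gauss}
Let $\A(X)_j=\inner{A_j}{X}/\sqrt n$, where the $A_j$ have independent $\mathcal N(0,1)$ entries, and let $w\sim\mathcal N(0,\tau^2I/n)$ be independent of $\A$. Suppose that
\[
n\geq Cd\left(\kappa^2r^2+\frac{\tau^2}{\sigma_r^2}\right)\cdot
\begin{cases}
r^2\eta^{-2}\log^2(4\kappa r/\eta),&\text{if $k=r$ and $\eta\in(0,1)$},\\
\Gamma^2\log(4\kappa),&\text{if $k=2r$ and $\eta=5e^{-r/36}$.}
\end{cases}
\]
Then, with probability at least $1-\eta-Ce^{-cd}$, randomly initialized alternating least squares satisfies
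\[
\fro{X_t-\Xs}\le2^{1-(t-t_0)}\fro{\Xs}+C\tau\sqrt{rd/n}\qquad\text{for all }t\geq t_0=3+\log d.
\]
\end{corollary}
\begin{proof}
The unit-norm matrices of rank at most $4k$ have Gaussian width at most $4\sqrt{kd}$. By the matrix deviation inequality \cite[Chapter 9]{vershynin}, \eqref{eqn:RIP} holds with $\delta\lesssim\sqrt{kd/n}$. Given $w$, the matrix $\A^*(w)$ has independent $\mathcal N(0,\nrm w^2/n)$ entries, so $\epsilon\lesssim\tau\sqrt{d/n}$. Both bounds hold with probability at least $1-Ce^{-cd}$. Now apply Theorem~\ref{thm:main}, using $\fro{\Xs}\le\kappa\sqrt r\sigma_r$ and $\delta\sqrt k\le1$.
\end{proof}
The error $\tau\sqrt{rd/n}$ is the minimax rate \cite{candes}. The sample size is linear in $d$, with no logarithmic factor in $d$.

\subsection{Regression with nuisance variables}

Next suppose that $z=\A(\Xs)+By^\star+w$, where $y^\star$ lies in a convex set $\mathcal Y$ whose image $B\mathcal Y$ is closed. We minimize $\nrm{z-\A(UV^\top)-By}^2$ alternately over $(U,y)$ and over $(V,y)$. This is the algorithm~\eqref{eqn:altmin} for the generally non-quadratic loss
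\[
\loss(X)=\tfrac12\min_{y\in\mathcal Y}\nrm{z-\A(X)-By}^2 .
\]
If $\Pi$ is the projection onto $B\mathcal Y$, then $\nabla\loss(X)=\A^*(\A(X)-z)+\A^*\Pi(z-\A(X))$. The map $\Pi$ is nonexpansive, takes values in $\col(B)$, and satisfies $\Pi=\Pi\circ P_{\col(B)}$. Hence Assumption~\ref{assump:RIP} holds with constant $\delta+\chi^2$, where $\delta$ is the constant in~\eqref{eqn:RIP} and
\[
\chi=\sup\left\{\nrm{P_{\col(B)}\A(Z)}:\rank(Z)\le2k,\ \fro Z\le1\right\}.
\]
This constant does not involve the singular values of $B$. Ha and Barber \cite{ha} showed that, locally, alternating minimization tolerates one poorly conditioned block. In this example, the same is true from a random start.

\section{Proofs of theorems}\label{sec:proofs}

We use three standard facts about Gaussian matrices. Here $u>0$.
\begin{itemize}
\item[(F1)] If $G$ is $a\times b$ standard Gaussian, then each of the events $\op G>\sqrt a+\sqrt b+u$ and, for $a\geq b$, $\sigma_b(G)<\sqrt a-\sqrt b-u$ has probability at most $e^{-u^2/2}$ \cite{davidson}.
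\item[(F2)] If $G$ is $r\times r$ standard Gaussian, then $\PP\{\sigma_r(G)\le u/\sqrt r\}\le2.35u$ \cite{sankar}.
\item[(F3)] If a Borel set has standard Gaussian measure at least $1/2$, then a standard Gaussian point is at Euclidean distance less than $u$ from it with probability at least $1-e^{-u^2/2}$ \cite{borell}.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:subspace}}\label{sec:proof_subspace}

Let $S_t$ denote the first $r$ rows of $Z_t$, and $W_t$ the remaining rows. Define
\[
Y_t=\big(E_t(\col(Z_t))+\Xi_t\big)Z_t=\begin{pmatrix}N_t\\W_{t+1}\end{pmatrix},\qquad\text{so that}\quad S_{t+1}=\Sigma S_t+N_t .
\]
Put $\varphi=100\theta$. Taking $c_0$ small, we have $\varphi\le\gamma/250$. We use the deterministic scales
\[
s_t=2^{-t}\gamma\sqrt\ell,\qquad R_t=5(2\kappa)^t\sqrt\ell,\qquad h_t=\frac{s_t}{50\varphi},
\]
and the norms $p_t(x)=\nrm{S_tx}+s_t\nrm x$ on $\R^k$.

\paragraph{Step 1: the driven process and its symmetry.}
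Given any $r\times k$ matrices $S'_0,\ldots,S'_t$ and any starting matrix $W'_0$, define recursively
\[
Z'_j=\begin{pmatrix}S'_j\\W'_j\end{pmatrix},\qquad Y'_j=E_j(\V'_j)Z'_j=\begin{pmatrix}N'_j\\W'_{j+1}\end{pmatrix},\qquad j=0,\ldots,t.
\]
Here $\V'_j$ is $\col(Z'_j)$, enlarged if necessary by adding standard basis vectors, in order, until it has dimension $k$. We call this the driven process.

Suppose that a unit vector $v$ satisfies $S'_jv=0$ for all $j\le t$, and let $J=I-2vv^\top$. Then $S'_jJ=S'_j$, and multiplying $Z'_j$ on the right by $J$ does not change $\V'_j$. By induction, replacing $W'_0$ with $W'_0J$ replaces $Y'_t$ with $Y'_tJ$.

Choose the following deterministic nets:
\begin{itemize}
\item $\mathcal B$ is a $1/2$-net of the unit sphere of $\R^r$, of size at most $5^r$.
\item $\C_t=-\C_t$ is an $s_t/(12R_t)$-net of the unit sphere of $\R^k$, of size at most $2(1+24R_t/s_t)^k$.
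\item $\mathcal S_t$ is an $h_t$-net, in operator norm, of $\{S\in\R^{r\times k}:\op S\le R_t\}$, of size at most $(1+2R_t/h_t)^{rk}$. For $t<q$, condition~\eqref{eqn:theta_abstract} gives $R_t/h_t=250\varphi(4\kappa)^t/\gamma\le1$, and we take $\mathcal S_t=\{0\}$.
\end{itemize}
Let $\mathcal F_t$ consist of the following functions of $W'_0$. In each case, the process is driven by $S'_j=\widehat S_j(I-vv^\top)$, for some choice of $\widehat S_0,\ldots,\widehat S_t\in\mathcal S_t$:
\begin{align}
F&=\inner a{N'_tx}, && a\in\mathcal B,\ x\in\C_t, && v=x;\label{eqn:F1}\\
F&=\nrm{W'_{t+1}x}-\nrm{W'_{t+1}\xt}, && x,\xt\in\C_t,\ \inner x\xt\le0, && v=\frac{x-\xt}{\nrm{x-\xt}}.\label{eqn:F2}
\end{align}
In the first case $Jx=-x$, and in the second case $J$ exchanges $x$ and $\xt$. Thus $F(W'_0J)=-F(W'_0)$ for every $F\in\mathcal F_t$. Since right multiplication by $J$ preserves Gaussian measure, the set $\{F\le0\}$ has measure at least $1/2$.

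Let $u_t=\sqrt{2(\log|\mathcal F_t|+\ell+t+1)}$. By (F3) and a union bound, with probability at least $1-e^{-\ell}$,
\begin{equation}\label{eqn:event}
\text{for all $t\geq0$ and $F\in\mathcal F_t$, there is a $W'_0$ with $F(W'_0)\le0$ and $\fro{W_0-W'_0}\le u_t$.}
\end{equation}
We have $|\mathcal F_t|\le|\mathcal S_t|^{t+1}|\C_t|(5^r+|\C_t|)$. Consequently, for a universal constant $C_1$,
\[
u_t+t+1\le C_1(t+1)\sqrt{\ell\Lambda r_t},\qquad\text{where $r_t=1$ for $t<q$, and $r_t=r$ for $t\geq q$.}
\]
Condition~\eqref{eqn:theta_abstract} gives $(4\varphi)^{t+1}\sqrt{\Lambda r_t}\le400c_0\gamma$, using its first term for $t<q$ and its second term for $t\geq q$. Since $t+1\le2^{t+1}$, a small enough $c_0$ ensures that
\begin{equation}\label{eqn:fluct}
\varphi^{t+1}(u_t+t+1)\le s_t/50\qquad\text{for all $t\geq0$.}
\end{equation}

From now on we assume~\eqref{eqn:event}, together with the following bounds:
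\begin{itemize}
\item $\sigma_r(S_0)\geq s_0$ and $\op{S_0}\le4\sqrt\ell$;
\item $\big|\nrm{W_0x}-\sqrt{m_0-r}\,\big|\le3\sqrt\ell$ for all unit $x$.
\end{itemize}
We also assume that $Z_0$ has rank $k$. By (F1), all of this holds with the probability stated in the theorem. (If $m_0-r<k$, the lower bound on $\nrm{W_0x}$ is trivial.) The rest of the proof is deterministic.

\paragraph{Step 2: the induction hypothesis.}
Say that $(\mathrm H_t)$ holds if there are numbers $\omega_0,\ldots,\omega_t$, with $\omega_0\le\sqrt{m_0}$, such that the norms $g_j(x)=\max\{\omega_j\nrm x,\nrm{S_jx}\}$ satisfy the following for all $x\in\R^k$:
\begin{align}
&\sigma_r(S_j)\geq s_j\quad\text{and}\quad \op{S_j}+s_j\le R_j, && j\le t,\label{eqn:Ha}\\
&\omega_j\geq16s_j\quad\text{and}\quad \tfrac16g_j(x)\le\nrm{Z_jx}\le6g_j(x), && j\le t,\label{eqn:Hb}\\
&\nrm{S_jx}\le\tfrac43\nrm{S_{j+1}x}+\tfrac13s_j\nrm x\quad\text{and}\quad\omega_{j+1}\le\varphi\omega_j, && j<t.\label{eqn:Hc}
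\end{align}
Condition~\eqref{eqn:Hb} says that all columns with little signal have length comparable to $\omega_j$. In particular, $Z_j$ has rank $k$. Condition~\eqref{eqn:Hc} implies
\begin{equation}\label{eqn:back}
p_j(x)\le\tfrac43\nrm{S_{j+1}x}+\tfrac83s_{j+1}\nrm x\le3p_{j+1}(x).
\end{equation}

If $m_0-r\geq256\ell$, then $(\mathrm H_0)$ holds with $\omega_0=\sqrt{m_0-r}$. Otherwise $\op{Z_0}\le23\sqrt\ell$, so $\op{Y_0}\le46\theta\sqrt\ell\le s_0/2$. Every unit $x$ in the row space of $S_0$ then has $\nrm{S_1x}\geq s_0/2\geq\nrm{W_1x}$, and the theorem holds with $T=1$.

We will show that $(\mathrm H_t)$ implies either $(\mathrm H_{t+1})$ or alignment of $\col(Z_{t+1})$. This proves the theorem. Indeed, $(\mathrm H_t)$ forces $16s_t\le\omega_t\le\varphi^t\sqrt{m_0}$, and so
\[
t\le\frac{\log(\sqrt{m_0}/\gamma)}{\log(1/(2\varphi))}\le1+\frac{\log m_0}{\log(1/\theta)},
\]
where we use $2\varphi\le\min\{\gamma,\sqrt\theta\}$ for small $c_0$. Assume $(\mathrm H_t)$ for the remaining steps.

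\paragraph{Step 3: stability.}
We compare the true process with an arbitrary driven process. No conditioning assumption is needed on the latter. For a matrix $B$ with $k$ columns, let
\[
\wn Bj=\omega_j\cdot\sup_{x\neq0}\frac{\nrm{Bx}}{g_j(x)}\le\op B .
\]
For $j<t$, \eqref{eqn:Hc} and $s_j\le\omega_j$ give $g_j(x)/\omega_j\le2g_{j+1}(x)/\omega_{j+1}$. Hence $\wn B{j+1}\le2\wn Bj$.

Let $\V_j=\col(Z_j)$. As $\V_j$ and $\V'_j$ have the same dimension and $\V'_j\supset\col(Z'_j)$, \eqref{eqn:Hb} gives
\[
\op{P_{\V_j}-P_{\V'_j}}=\sup_{x\neq0}\frac{\nrm{(I-P_{\V'_j})Z_jx}}{\nrm{Z_jx}}\le\sup_{x\ne0}\frac{\nrm{(Z_j-Z'_j)x}}{\nrm{Z_jx}}\le\frac{6\wn{Z_j-Z'_j}j}{\omega_j}.
\]
Now write
\[
Y_j-Y'_j=\big(E_j(\V_j)-E_j(\V'_j)\big)Z_j+E_j(\V'_j)(Z_j-Z'_j)+\Xi_jZ_j .
\]
By regularity, and the bounds $\wn{Z_j}j\le6\omega_j\le6\varphi^j\sqrt{m_0}$, we obtain
\[
\wn{Y_j-Y'_j}j\le37\theta\wn{Z_j-Z'_j}j+6\theta\varphi^j\le\frac\varphi2\left(\wn{W_j-W'_j}j+\op{S_j-S'_j}+\varphi^j\right).
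\]
For $j<t$ we also have $\wn{W_{j+1}-W'_{j+1}}{j+1}\le2\wn{Y_j-Y'_j}j$. Iterating these two inequalities,
\begin{equation}\label{eqn:stability}
\wn{Y_t-Y'_t}t\le\varphi^{t+1}\big(\fro{W_0-W'_0}+t+1\big)+\sum_{j=0}^t\varphi^{t+1-j}\op{S_j-S'_j}.
\end{equation}

By~\eqref{eqn:Ha}, we can choose $\widehat S_j\in\mathcal S_t$ within distance $h_t$ of $S_j$ for each $j\le t$. Take any $F\in\mathcal F_t$ built from these matrices. Let $v$ be its reflection vector, and let $W'_0$ be the point given by~\eqref{eqn:event}. By~\eqref{eqn:back},
\[
\op{S_j-S'_j}\le h_t+\nrm{S_jv}\le h_t+3^{t-j}p_t(v).
\]
Substituting this and~\eqref{eqn:fluct} into~\eqref{eqn:stability}, and using $\varphi\le1/100$ and $s_t\le p_t(v)$,
\[
\wn{Y_t-Y'_t}t\le\frac{s_t}{50}+\frac{\varphi h_t}{1-\varphi}+\frac{\varphi\,p_t(v)}{1-3\varphi}\le\frac{p_t(v)}{16}.
\]
Call a unit vector $x$ \emph{weak} if $\nrm{S_tx}\le\omega_t$, and \emph{strong} otherwise. For weak $x$ we have $g_t(x)=\omega_t$, so $\nrm{(Y_t-Y'_t)x}\le p_t(v)/16$. Recall that $F(W'_0)\le0$. Applying this to~\eqref{eqn:F1} gives $\inner a{N_tx}\le p_t(x)/16$ for all $a\in\mathcal B$, and hence
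\begin{equation}\label{eqn:weak1}
\nrm{N_tx}\le p_t(x)/8\qquad\text{for weak $x\in\C_t$.}
\end{equation}
Applying it to~\eqref{eqn:F2}, where $p_t(v)\le p_t(x)+p_t(\xt)$, gives
\begin{equation}\label{eqn:weak2}
\nrm{W_{t+1}x}\le\nrm{W_{t+1}\xt}+\big(p_t(x)+p_t(\xt)\big)/8\qquad\text{for weak $x,\xt\in\C_t$.}
\end{equation}
We have dropped the condition $\inner x\xt\le0$, since $\xt$ can be replaced by $-\xt$. Finally, \eqref{eqn:Hb} gives the crude bound
\begin{equation}\label{eqn:crude}
\nrm{Y_tx}\le12\theta\, g_t(x)\qquad\text{for all $x$.}
\end{equation}
In particular, $\nrm{Y_tx}\le p_t(x)/8$ for strong $x$, and $\nrm{Y_tx}\le\omega_t$ for weak $x$.

\paragraph{Step 4: the signal survives.}
By~\eqref{eqn:Ha} and the choice of $\C_t$, every unit $x$ has a neighbor $x'\in\C_t$ with
\begin{equation}\label{eqn:net}
\nrm{x-x'}\le1/12\quad\text{and}\quad p_t(x-x')\le s_t/12 .
\end{equation}
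So any norm of the form $\pi(x)=\nu\nrm x+p_t(x)$, with $\nu\geq0$, satisfies $\pi(x-x')\le\pi(x)/12$. It follows that
\begin{equation}\label{eqn:extend}
\text{if $\nrm{Bx}\le\pi(x)$ on $\C_t$, then $\nrm{Bx}\le2\pi(x)$ on $\R^k$.}
\end{equation}
To see this, note that $\mu=\sup_{x\neq0}\nrm{Bx}/\pi(x)$ satisfies $\mu\le13/12+\mu/12$.

By~\eqref{eqn:weak1} and~\eqref{eqn:crude}, $\nrm{N_tx}\le p_t(x)/8$ on all of $\C_t$. Thus $\nrm{N_tx}\le p_t(x)/4$ for every $x$. Since $\Sigma\succeq I$,
\[
\nrm{S_{t+1}x}\geq\tfrac34\nrm{S_tx}-\tfrac14s_t\nrm x .
\]
This is the first part of~\eqref{eqn:Hc} for $j=t$, so~\eqref{eqn:back} also holds for $j=t$. Restricting $x$ to the row space of $S_t$ gives $\sigma_r(S_{t+1})\geq s_t/2=s_{t+1}$. Moreover, $\op{S_{t+1}}+s_{t+1}\le\kappa R_t+R_t/4\le R_{t+1}$. This proves~\eqref{eqn:Ha} for $j=t+1$.

\paragraph{Step 5: the columns have comparable lengths.}
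Define
\[
\nu=\min_{x\in\C_t}\big\{\nrm{W_{t+1}x}+p_t(x)\big\}\geq s_t,
\]
and let $\xt$ attain the minimum. We claim that $\nrm{W_{t+1}x}\le\nu+p_t(x)$ for all $x\in\C_t$. There are three cases:
\begin{itemize}
\item If $x$ is strong, the claim follows from~\eqref{eqn:crude}.
\item If $x$ and $\xt$ are both weak, it follows from~\eqref{eqn:weak2}.
\item If $x$ is weak and $\xt$ is strong, then $\nrm{W_{t+1}x}\le\omega_t\le p_t(\xt)\le\nu$.
\end{itemize}
By~\eqref{eqn:extend}, we conclude that
\begin{equation}\label{eqn:upper}
\nrm{W_{t+1}x}\le2\nu\nrm x+2p_t(x)\qquad\text{for all $x$.}
\end{equation}
Now let $x$ be a unit vector, with neighbor $x'$ as in~\eqref{eqn:net}. Applying~\eqref{eqn:upper} to $x-x'$,
\begin{equation}\label{eqn:lower}
\nrm{W_{t+1}x}+p_t(x)\geq\nu-2\nu\nrm{x-x'}-3p_t(x-x')\geq\nu-\frac\nu6-\frac{s_t}4\geq\frac\nu2 .
\end{equation}

\paragraph{Step 6: closing the induction.}
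Write $\sigma=\sigma_r(S_{t+1})\geq s_{t+1}$. By~\eqref{eqn:back} and~\eqref{eqn:upper}, every unit $x$ satisfies
\begin{equation}\label{eqn:final}
\nrm{Z_{t+1}x}\le\tfrac{11}3\nrm{S_{t+1}x}+2\nu+\tfrac{16}3\sigma .
\end{equation}
Suppose first that $\nu<16\sigma$. On the row space of $S_{t+1}$, \eqref{eqn:final} gives $\nrm{Z_{t+1}x}\le41\nrm{S_{t+1}x}$, and $Z_{t+1}$ is injective there. So $\col(Z_{t+1})$ is aligned.

Suppose instead that $\nu\geq16\sigma$, and set $\omega_{t+1}=\nu\geq16s_{t+1}$. Then~\eqref{eqn:final} gives $\nrm{Z_{t+1}x}\le6g_{t+1}(x)$. By~\eqref{eqn:back} and~\eqref{eqn:lower}, every unit $x$ satisfies
\begin{equation}\label{eqn:final2}
\nrm{W_{t+1}x}+\tfrac43\nrm{S_{t+1}x}\geq\nu/3 .
\end{equation}
The Cauchy--Schwarz inequality yields $\nrm{Z_{t+1}x}\geq\nu/5$. Since also $\nrm{Z_{t+1}x}\geq\nrm{S_{t+1}x}$, this proves~\eqref{eqn:Hb} for $j=t+1$.

It remains to bound $\omega_{t+1}$. As $k\geq r$, there is a unit $x$ with $\nrm{S_{t+1}x}\le\sigma$. For this vector, \eqref{eqn:final2} gives $\nrm{W_{t+1}x}\geq\nu/4$, while~\eqref{eqn:back} gives $\nrm{S_tx}\le4\sigma\le\nu/4$. By~\eqref{eqn:crude},
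\[
\nu/4\le12\theta\max\{\omega_t,\nu/4\}.
\]
Since $12\theta<1$, we obtain $\omega_{t+1}\le48\theta\omega_t\le\varphi\omega_t$. Thus $(\mathrm H_{t+1})$ holds, which completes the proof.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:inexact}}\label{sec:proof_main}

Theorem~\ref{thm:main} is the case $\xi=0$ of Theorem~\ref{thm:inexact}, so we prove the latter. Let $\V_0=\col(V_0)$, and let $\V_t$ be the column space of the factor computed at step $t$. For even $t$, Lemma~\ref{lem:power} gives
\begin{equation}\label{eqn:step}
X_{t+1}=\big(\Xs+E(\V_t)+\Delta_t\big)P_{\V_t},\qquad\Delta_t=X_{t+1}-X_{t+1}^{\mathrm{exact}},\qquad\fro{\Delta_t}\le\xi .
\end{equation}
For odd $t$, the same holds for the transposed matrices, by applying the lemma to $X\mapsto\loss(X^\top)$.

\paragraph{Reaching alignment.}
Choose orthonormal coordinates in which $\Us$ and $\Vs$ consist of the first $r$ standard basis vectors. This does not change the law of $V_0$. Consider the iteration~\eqref{eqn:iteration} with $Z_0=V_0$, $\Sigma=\Sigma^\star/\sigma_r$, $E_t=E/\sigma_r$ and $\Xi_t=\Delta_t/\sigma_r$, using the transposed problem for odd $t$. When the fixed factor has rank $k$, the new factor has the same column space as the product in~\eqref{eqn:step}. By induction, $\V_t=\col(Z_t)$ as long as $Z_0,\ldots,Z_{t-1}$ have rank $k$. We now check the conditions of Theorem~\ref{thm:subspace}.

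In case (a), let $\Lambda_0=\log(4\kappa r/\eta)$, and take
\[
\ell=k+\log(8/\eta)\le3r\Lambda_0,\qquad\gamma=\frac{\eta}{5\sqrt{r\ell}},\qquad q=1.
\]
Applying (F2) to a square submatrix, the failure probability is at most $0.47\eta+4e^{-\ell}\le\eta$. We have $\eta/(9r\sqrt{\Lambda_0})\le\gamma\le1/r$, and therefore $\Lambda\le4\Lambda_0$. The minimum in~\eqref{eqn:theta_abstract} is attained by the first term, which is at least $\eta/(18r\Lambda_0)$.

In case (b), take $\ell=k$ and $\gamma=1/8$. By (F1), the failure probability is at most
\[
\exp\left(-\tfrac k2\big(\tfrac78-\tfrac1{\sqrt2}\big)^2\right)+4e^{-k}\le5e^{-k/72}.
\]
We have $\Lambda\le3\log(4\kappa)$, and the minimum in~\eqref{eqn:theta_abstract} is at least
\[
\frac{\gamma}{\sqrt\Lambda\cdot\max\{(4\kappa)^{q-1},\,r^{1/(2q+2)}\}}.
\]
For $q=1$, the maximum in the denominator equals $r^{1/4}$. For $q=1+\big\lfloor\sqrt{\log(r)/(2\log(4\kappa))}\big\rfloor$, it is at most $\exp\sqrt{\frac12\log(r)\log(4\kappa)}$. So one of these choices makes it at most $\Gamma$.

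In both cases, \eqref{eqn:theta_abstract} holds once $c_1$ is small enough. With probability at least $1-\eta$, there is thus a time $T\le T_0-1$ at which $\V_T$ is aligned (with $\Vs$ if $T$ is even, and with $\Us$ if $T$ is odd).

\paragraph{Linear convergence.}
This part does not require the factors to have full rank. Define $e_t=\fro{\Xs(I-P_{\V_t})}$ for even $t$, and $e_t=\fro{(I-P_{\V_t})\Xs}$ for odd $t$. Suppose that $\V_t$ is aligned. By symmetry, we may assume that $t$ is even. Let
\[
B=P_{\V_t}\Vs\big(\Vs{}^\top P_{\V_t}\Vs\big)^{-1},\qquad\text{so that}\quad \Vs{}^\top B=I,\quad P_{\V_t}B=B,\quad\op B\le41 .
\]
Multiply~\eqref{eqn:step} by $B$ on the right. Since $\col(X_{t+1})\subset\V_{t+1}$, we get
\[
(I-P_{\V_{t+1}})\Us\Sigma^\star=-(I-P_{\V_{t+1}})\big(E(\V_t)+\Delta_t\big)B .
\]
Taking operator norms gives $\op{(I-P_{\V_{t+1}})\Us}\le82\theta\le1/2$, so $\V_{t+1}$ is aligned. Taking Frobenius norms, and using~\eqref{eqn:error} and~\eqref{eqn:EQ} with $Q=P_{\col(B)}$,
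\[
e_{t+1}\le41\left(\delta\big(2e_t+2\sqrt k\,\epsilon\big)+\sqrt r\,\epsilon+\xi\right)\le82\delta\,e_t+82\sqrt k\,\epsilon+41\xi .
\]
Since $82\delta\le1/2$ and $e_T\le\fro{\Xs}$, it follows that
\[
e_t\le(82\delta)^{t-T}\fro{\Xs}+164\sqrt k\,\epsilon+82\xi\qquad\text{for all $t\geq T$.}
\]
Finally, \eqref{eqn:error} gives $\fro{X_t-\Xs}\le2e_{t-1}+2\sqrt k\,\epsilon+\xi$. For $t\geq T_0$ we have $t-1-T\geq t-T_0\geq0$, and the result follows.

\section{Discussion}

Under a restricted isometry condition, alternating minimization needs no careful initialization at any rank: a Gaussian starting point delays linear convergence by only logarithmically many steps. The reason is that the sampling error depends smoothly on the current subspace, and cannot distinguish between columns that carry no signal.

Several questions remain. For Gaussian measurements, our best sample size is $r^{2+o(1)}d$ at bounded $\kappa$, whereas gradient descent with spectral initialization is known to succeed with order $\kappa^2rd$ measurements in the positive semidefinite case \cite{zhu}. We do not know whether a random start can match this, or whether the dependence on $\kappa$ can be removed. When $k=r$, our condition depends polynomially on the failure probability, although independent restarts reduce that probability exponentially. Finally, Assumption~\ref{assump:RIP} excludes matrix completion and blind deconvolution, where one would also need to control the incoherence of the iterates.

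\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:power}}\label{app:power}

Write $P=P_\V$, and note that $\delta\le1/2$. Every matrix in the linear space $\{X:X=XP\}$ has rank at most $k$. By Assumption~\ref{assump:RIP}, $\loss$ is strongly convex on this space. It therefore has a unique minimizer $X=X(\V)$, which satisfies $\nabla\loss(X)P=0$. This gives~\eqref{eqn:power}. Next, $E=E(\V)$ can be written as
\[
E=\big[X-\Xs-(\nabla\loss(X)-\nabla\loss(\Xs))\big]-\nabla\loss(\Xs).
\]
Testing the bracket against matrices of the form $Z=ZQ$ proves~\eqref{eqn:EQ}. Since $X-\Xs=-\Xs(I-P)+EP$, we get
\[
\fro{X-\Xs}\le\fro{\Xs(I-P)}+\delta\fro{X-\Xs}+\sqrt k\,\epsilon,
\]
which proves~\eqref{eqn:error}. Taking $Q$ of rank one in~\eqref{eqn:EQ},
\[
\op E\le2\delta\fro{\Xs}+(1+2\delta\sqrt k)\,\epsilon\le\theta\sigma_r .
\]

Now let $P',X',E'$ correspond to a second subspace. Assumption~\ref{assump:RIP} bounds both $\op{E-E'}$ and $\fro{(E-E')P'}$ by $\delta\fro{X-X'}$. Let $Q$ be the projection onto $\col(P-P')$, which has rank at most $2k$. By~\eqref{eqn:power},
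\[
X-X'=(\Xs+EQ)(P-P')+(E-E')P' .
\]
Using~\eqref{eqn:error} and~\eqref{eqn:EQ},
\[
\fro{X-X'}\le2\big(\fro{\Xs}+\fro{EQ}\big)\op{P-P'}\le\big(4\fro{\Xs}+5\sqrt k\,\epsilon\big)\op{P-P'} .
\]
Multiplying by $\delta$ gives $\op{E-E'}\le\theta\sigma_r\op{P-P'}$, as required.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $\Xs=\mathrm{diag}(1,0,\ldots,0)$, $H=I-\Xs$ and $\vartheta=\delta/4$. Define
\[
\A(Y)=Y+\vartheta\inner YH\Xs,\qquad\loss(X)=\tfrac12\fro{\A(X-\Xs)}^2 .
\]
Then
\[
(\A^*\A-I)(Y)=a\Xs+bH,\qquad\text{where}\quad a=\vartheta\inner YH,\quad b=\vartheta\big(\inner Y\Xs+a\big).
\]
Since $|\inner YH|\le\sqrt2\fro Y$ when $\rank(Y)\le2$, Assumption~\ref{assump:RIP} holds with constant $2\sqrt2\vartheta+2\vartheta^2\le\delta$.

Let the fixed factor be proportional to the unit vector $v=(s,w)\in\R\times\R^{d-1}$. By first-order optimality, the next iterate is $X=((1+a)\Xs+bH)vv^\top$, with $a$ and $b$ as above for $Y=\Xs-X$. We compute $\inner X\Xs=(1+a)s^2$ and $\inner XH=b\nrm w^2$. Therefore
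\[
b=\vartheta(1+a)\nrm w^2\qquad\text{and}\qquad 1+a=\big(1+\vartheta^2\nrm w^4\big)^{-1}>0 .
\]
So the new factor is proportional to $(s,\vartheta\nrm w^2w)$. The loss is invariant under transposition, so this holds for the updates of both factors. The ratio $\rho=\nrm w/|s|$ thus evolves as
\[
\rho_{t+1}=\frac{\vartheta\rho_t^3}{1+\rho_t^2}\geq\frac{\delta}{8}\rho_t\qquad\text{whenever $\rho_t\geq1$.}
\]
Initially $s^2$ has mean $1/d$. By Markov's inequality, $\rho_0^2\geq d/2-1\geq d/4$ with probability at least $1/2$. On this event, $\rho_t\geq1$ for all $t\le\log(d/4)/(2\log(8/\delta))$. For each such $t$,
\[
\fro{X_{t+1}-\Xs}\geq\fro{\Xs(I-vv^\top)}=\nrm w\geq1/\sqrt2,
\]
which proves the proposition.

\end{document}
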